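\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Algorithm}[equation]{Algorithm}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Chains of Involutions and Reduced Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can, Joyce and Wyser determined the $\W$-sets, and with them the maximal chains
of principal lower ideals, in the weak orders on involutions, on fixed point
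free involutions and on clans. We give a short, self-contained proof of all
three descriptions. They follow from a single criterion, which expresses
membership in a $\W$-set through the lengths of the factors in certain
factorizations of an involution. The only tool is the counting of inversions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a reductive group, $B$ a Borel subgroup and $H$ a symmetric subgroup.
The finitely many $H$-orbits in $G/B$ carry a partial order, the weak order,
whose covers are labelled by simple reflections \cite{RS90}. Multiplying the
labels along saturated chains attaches to each orbit a subset of the Weyl group,
its $\W$-set. Brion \cite{Brion01} showed that this set indexes the Schubert
classes appearing in the class of the orbit closure.

For $G=\mathrm{GL}_n$ and $H=\mathrm{O}_n$, $\mathrm{Sp}_n$ or
$\mathrm{GL}_p\times\mathrm{GL}_q$, the orbits are indexed respectively by
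\begin{enumerate}
\item the involutions in $S_n$;
\item those involutions that have no fixed point;
\item the $(p,q)$-clans, which are involutions whose fixed points carry signs.
\end{enumerate}
Extending a result of Can and Joyce \cite{CJ13} on the longest permutation, Can,
Joyce and Wyser \cite{CJW} described every $\W$-set in these three posets. The
purpose of this paper is to give simpler proofs of their theorems.

The idea is as follows. A cover in the weak order on involutions multiplies by a
simple transposition, either on both sides or on one side only. In the second
case it does not matter which side is used. A chain ending at $\pi$ therefore
yields one factorization of $\pi$ for each choice of sides, and a count of
letters shows that all of them are reduced. Proposition \ref{prop:criterion}
says that this property characterizes the $\W$-set. The three explicit
descriptions are obtained by reading it in one-line notation.

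The original proof is an induction that tests five conditions against six kinds
of cover, with the routine cases left to the reader; clans need a further
induction of their own. Hamaker, Marberg and Pawlowski \cite[Section 5]{HMP}
reproved and generalized the results, describing the chains between any two
involutions by means of an auxiliary partial order on the involutions of the
Weyl group $B_4$. Marberg \cite{Marberg17} extended the first description to
affine permutations, after developing a partial order on each $\W$-set. The
proof below has one two-way induction for all three posets. It needs no
auxiliary order, and it separates only the two types of cover that appear in the
definition of weak order.

We have not found the criterion in the literature, but its ingredients have
precedents. The closest is \cite[Theorem 4.12]{HMP}, proved there with subword
complexes: in our conventions, $\W(\pi)$ consists of the shortest $w$ with
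$\pi w\le w$ in Bruhat order. Condition (b) of our criterion is a sharper form
of that inequality. The count of one-sided steps underlies the known rank
function on involutions \cite{RS90,Hultman05}. The set $T$ recording these steps
is, up to conventions, the nested descent set of \cite{Marberg25}. Passing from
clans to involutions while tracking the pairs of opposite signs is an idea found
in \cite{BP}. None of these results is assumed here.

Section \ref{sec:prelim} collects three standard facts about inversions. The
theorem on involutions is stated in Section \ref{sec:inv} and proved, together
with the criterion, in Section \ref{sec:fact}. Sections \ref{sec:fpf} and
\ref{sec:clans} apply the criterion to fixed point free involutions and to
clans.

\section{Involution combinatorics}\label{sec:comb}

\subsection{Preliminaries}\label{sec:prelim}

Put $[n]=\{1,\dots,n\}$ and $s_i=(i,i+1)$. Permutations are composed from right
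to left, and $\ell(w)$ is the number of inversions of $w$. The phrases
\emph{occurs before} and \emph{occurs between} refer to the places of values in
the one-line notation $w(1)w(2)\cdots w(n)$. Multiplying $w$ on the left by
$(a,b)$ interchanges the values $a$ and $b$ in this word.

A transposition $t$ is a \emph{strong descent} of $w$ if $\ell(tw)=\ell(w)-1$.
It is a \emph{descent} if in addition it is one of the $s_i$. The length of a
product of permutations is at most the sum of the lengths of its factors, and
the product is \emph{reduced} when equality holds.

\begin{Lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] A product is reduced if and only if no pair of elements of $[n]$ has
its order reversed more than once as the factors are applied in turn.
\item[(ii)] For $a<b$, the transposition $(a,b)$ is a strong descent of $w$ if
and only if $b$ occurs before $a$ and no $x$ with $a<x<b$ occurs between them.
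\item[(iii)] If $s$ is a descent of $w$ and $t\neq s$ is a strong descent of
$w$, then $s$ is a descent of $tw$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The sum of the lengths counts all reversals, while the length of the product
counts the pairs that are reversed an odd number of times.

(ii) If $b$ occurs before $a$, interchanging them lowers the length by $1+2N$,
where $N$ is the number of such $x$. Otherwise it raises the length.

(iii) Let $s=s_i$ and $t=(a,b)$ with $a<b$. Passing to $tw$ moves $b$ to the
right and $a$ to the left. Since $t\neq s$, this can bring $i$ before $i+1$ only
by moving $b=i+1$ past $i>a$, or $a=i$ past $i+1<b$. Both are excluded by (ii).
\end{proof}

\subsection{Involutions}\label{sec:inv}

Let $\I_n$ be the set of involutions in $S_n$, including the identity. The
\emph{weak order} on $\I_n$ is generated by the labelled covers
$\pi\lessdot_i\pi'$ of the following two types:
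\begin{itemize}
\item[I.] $\pi'=s_i\pi s_i$ and $\ell(\pi')=\ell(\pi)+2$;
\item[II.] $\pi$ fixes $i$ and $i+1$, and $\pi'=s_i\pi$, so that
$\ell(\pi')=\ell(\pi)+1$.
\end{itemize}
Each cover raises $L(\pi):=(\ell(\pi)+k)/2$ by one, where $k$ is the number of
$2$-cycles of $\pi$.

\begin{Definition}\label{def:W}
A \emph{chain} from $\sigma$ to $\pi$ is a sequence of labelled covers
\[
\sigma=\pi_0\lessdot_{i_1}\pi_1\lessdot_{i_2}\cdots\lessdot_{i_r}\pi_r=\pi .
\]
Its \emph{word} is $s_{i_r}\cdots s_{i_2}s_{i_1}$, and its \emph{product} is the
permutation represented by this word. The set of products of all chains from
$\sigma$ to $\pi$ is denoted $\W(\sigma,\pi)$. The \emph{$\W$-set} of $\pi$ is
$\W(\pi):=\W(\id,\pi)$.
\end{Definition}

In \cite{CJW} the word of the chain is required to be reduced. Equivalently, in
terms of the monoid action used there, one asks that $m(w)\cdot\id=\pi$ and
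$\ell(w)=L(\pi)$. We will see that the word of a chain is always reduced, so the
definitions agree.

By a \emph{cycle} of $\pi$ we mean a pair $(a,b)$ with $a\le b=\pi(a)$. Thus a
fixed point $c$ counts as the cycle $(c,c)$.

\begin{Theorem}[{\cite[Theorem 2.5]{CJW}}]\label{thm:inv}
Let $\pi\in\I_n$. A permutation $w$ lies in $\W(\pi)$ if and only if
\begin{enumerate}
\item[(1)] for each cycle $(a,b)$ of $\pi$ with $a<b$, the value $b$ occurs
before $a$ in $w$, and no $x$ with $a<x<b$ occurs between them;
\item[(2)] for all cycles $(a,b)$ and $(a',b')$ of $\pi$ with $a<a'$ and $b<b'$,
the value $a$ occurs before $b'$ in $w$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The statement in \cite{CJW} has five conditions, of which the first is (1). The
other four are the cases of (2) in which, respectively, neither cycle, both
cycles, only $(a,b)$, or only $(a',b')$ is a fixed point. They are merged in the
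same way in \cite[Corollary 5.13]{HMP}.
\end{Remark}

\begin{Example}
For $\pi=(1,3)(2,4)$, the value $3$ must occur before $1$, then $1$ before $4$,
and $4$ before $2$. Hence $\W(\pi)=\{3142\}$.
\end{Example}

\subsection{Factorizations}\label{sec:fact}

For a set $J$ of disjoint transpositions, let $t_J$ denote their product.

\begin{Proposition}\label{prop:criterion}
Let $\sigma,\pi\in\I_n$ and $w\in S_n$. Then $w\in\W(\sigma,\pi)$ if and only if
there is a set $T$ of $2$-cycles of $\pi$ such that
\begin{enumerate}
\item[(a)] $\pi=t_T\,w\sigma w^{-1}$;
\item[(b)] $\ell(t_Jw)=\ell(w)-|J|$ for every $J\subseteq T$;
\item[(c)] $\ell(\pi)=\ell(\sigma)+2\ell(w)-|T|$.
\end{enumerate}
Moreover, the words of the chains from $\sigma$ to $\pi$ are exactly the reduced
words of the elements of $\W(\sigma,\pi)$.
\end{Proposition}

Note that (a) determines $T$. The $2$-cycles of $\pi$ commute with $\pi$ and
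with one another, so (a) also gives
\begin{equation}\label{eq:fact}
\pi=(t_{T\setminus J}\,w)\cdot\sigma\cdot(t_Jw)^{-1}
\qquad\text{for every }J\subseteq T.
\end{equation}
When (a) and (b) hold, (c) says that the product \eqref{eq:fact} is reduced for
one, or equivalently for every, choice of $J$.

\begin{proof}
Suppose that $w$ is the product of a chain from $\sigma$ to $\pi$ with $r$
steps. Build $T$ along the chain, starting from the empty set: a step with
letter $s$ replaces $T$ by $sTs$ in type I, and adds $s$ to $T$ in type II. Then
$T$ consists of $2$-cycles of $\pi$, and $\ell(\pi)=\ell(\sigma)+2r-|T|$. We
claim that (a) holds and that
\[
\ell(t_Jw)\le r-|J|\qquad\text{for every }J\subseteq T.
\]
Both claims are clear for $r=0$, and both survive a further step, which replaces
$w$ by $sw$. Indeed, in type I the two sides of (a) are conjugated by $s$, and
$t_{sJs}\cdot sw=s\cdot t_Jw$. In type II, $s$ commutes with $\pi$ and with each
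$t_J$, hence with $w\sigma w^{-1}=t_T\pi$. So the two sides of (a) are
multiplied by $s$, while $t_J\cdot sw=s\cdot t_Jw$ and
$t_{J\cup\{s\}}\cdot sw=t_Jw$.

Now \eqref{eq:fact} gives
\[
\ell(\pi)\le\ell(t_{T\setminus J}\,w)+\ell(\sigma)+\ell(t_Jw)
\le\ell(\sigma)+2r-|T|=\ell(\pi).
\]
Therefore $\ell(t_Jw)=r-|J|$ for every $J$. The case $J=\emptyset$ shows that
the word of the chain is reduced, and (b) and (c) follow.

Conversely, assume (a)--(c). We show by induction on $\ell(w)$ that every
reduced word of $w$ is the word of a chain from $\sigma$ to $\pi$. If $w=\id$,
then $T=\emptyset$ by (b), and $\pi=\sigma$. Otherwise let $s=s_i$ be any
descent of $w$, and put $w'=sw$. It suffices to find $\pi'\lessdot_i\pi$ and a
set $T'$ of $2$-cycles of $\pi'$ such that (a)--(c) hold for $\pi'$, $w'$ and
$T'$.

If $s\in T$, take $\pi'=s\pi$ and $T'=T\setminus\{s\}$. The cover
$\pi'\lessdot_i\pi$ is of type II. Here (a) holds because $s$ commutes with
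$w\sigma w^{-1}=t_T\pi$, (b) because $t_Jw'=t_{J\cup\{s\}}w$ for
$J\subseteq T'$, and (c) because $\ell(\pi')=\ell(\pi)-1$.

If $s\notin T$, take $\pi'=s\pi s$ and $T'=sTs$, so that (a) holds by
conjugation. By (b) for $w$, each element of $T\setminus J$ is a strong descent
of $t_Jw$. Repeated use of Lemma \ref{lem:basic}(iii) thus shows that $s$ is a
descent of every $t_Jw$. Since $t_{sJs}\,w'=s\cdot t_Jw$, this gives (b) for
$w'$. Finally,
\[
\ell(\pi)-2\le\ell(\pi')\le\ell(t_{T'}w')+\ell(\sigma)+\ell(w')=\ell(\pi)-2 .
\]
Hence (c) holds, and $\pi'\lessdot_i\pi$ is a cover of type I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Take $\sigma=\id$. Then (a) says that $T$ is the set of all $2$-cycles of $\pi$.
By Lemma \ref{lem:basic}(i), the product \eqref{eq:fact} is reduced if and only
if
\begin{equation}\label{eq:prefix}
x\text{ occurs before }y\text{ in }t_Jw
\quad\text{whenever }x<y\text{ and }\pi(x)<\pi(y).
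\end{equation}

Let $w\in\W(\pi)$. By Lemma \ref{lem:basic}(ii), condition (1) is the case
$|J|=1$ of (b). For (2), apply \eqref{eq:prefix} with $x=a$, $y=a'$ and
$J=\{(a',b')\}$, or $J=\emptyset$ if $a'=b'$. It says that $a$ occurs before
$a'$ in $t_Jw$, that is, before $b'$ in $w$.

Conversely, assume (1) and (2). Together they show that
\begin{equation}\label{eq:apart}
a,b\text{ both occur before }a',b'\text{ in }w
\end{equation}
for all cycles $(a,b)$ and $(a',b')$ with $a<a'$ and $b<b'$.

To prove (b), we check that each $(a,b)\in T\setminus J$ is a strong descent of
$t_Jw$. The values $b$ and $a$ have the same places in $t_Jw$ as in $w$. Suppose
that some $x$ with $a<x<b$ occurs between them in $t_Jw$. By (1), its place is
held in $w$ by $\pi(x)$ rather than by $x$, and $\pi(x)<a$ or $\pi(x)>b$. But
then \eqref{eq:apart} applies to $(a,b)$ and the cycle containing $x$, in one
order or the other. So $\pi(x)$ does not occur between $b$ and $a$ in $w$, a
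contradiction.

To prove (c), let $x<y$ and $\pi(x)<\pi(y)$. The minimum and maximum of
$\{x,\pi(x)\}$ are then smaller than those of $\{y,\pi(y)\}$, so $x$ occurs
before $y$ in $w$ by \eqref{eq:apart}. This is \eqref{eq:prefix} for
$J=\emptyset$, and (c) follows.
\end{proof}

\subsection{Fixed Point Free Involutions}\label{sec:fpf}

Let $n$ be even and put $\alpha'=(1,2)(3,4)\cdots(n-1,n)$. The fixed point free
involutions inherit the weak order of $\I_n$, and the $\W$-set of an element
$\pi$ of this subposet is $\W'(\pi):=\W(\alpha',\pi)$.

\begin{Corollary}[{\cite[Corollary 2.16]{CJW}}]\label{cor:fpf}
Let $\pi\in\I_n$ have no fixed points. A permutation $w$ lies in $\W'(\pi)$ if
and only if
\begin{enumerate}
\item[(1)] for each cycle $(a,b)$ of $\pi$, the value $a$ occurs immediately
before $b$ in $w$;
\item[(2)] for all cycles $(a,b)$ and $(a',b')$ of $\pi$ with $a<a'$ and $b<b'$,
the value $b$ occurs before $a'$ in $w$.
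\end{enumerate}
\end{Corollary}

\begin{proof}
Since $\pi$ and $\alpha'$ have equally many $2$-cycles, condition (a) of
Proposition \ref{prop:criterion} forces $T=\emptyset$. So $w\in\W'(\pi)$ exactly
when $\pi=w\cdot\alpha'\cdot w^{-1}$ and this product is reduced. The equation
says that $\pi$ matches $w(1)$ with $w(2)$, then $w(3)$ with $w(4)$, and so on.

Assume this, and follow a pair $x<y$ through the three factors. The middle
factor reverses the pair exactly when it is a cycle of $\pi$. A cycle is
reversed once if $x$ occurs before $y$, and three times otherwise, which
accounts for (1). Any other pair is reversed more than once exactly when $y$
occurs before $x$ and $\pi(x)<\pi(y)$. As each cycle fills two adjacent places
of $w$, excluding this amounts to (2).
\end{proof}

\subsection{Involutions with Signed Fixed Points}\label{sec:clans}

Fix $p\ge q\ge1$ with $p+q=n$, and write $j^*=n+1-j$; the case $p<q$ is obtained
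by changing all signs. A \emph{$(p,q)$-clan} is an involution in $\I_n$ with a
sign on each fixed point, such that the signs add up to $p-q$. The covers
$\gamma\lessdot_i\gamma'$ of clans run opposite to those of the underlying
involutions. A cover of type I is undone by conjugating with $s_i$, which
carries the signs along. A cover of type II is undone by splitting the $2$-cycle
$(i,i+1)$ into two fixed points of opposite signs.

The least clan $\alpha$ has underlying involution
$\beta=(1,1^*)(2,2^*)\cdots(q,q^*)$, with a plus sign on each of the
\emph{middle} points $q+1,\dots,p$. As in Definition \ref{def:W}, $\W(\gamma)$
is the set of products of chains from $\alpha$ to $\gamma$.

\begin{Algorithm}[\cite{CJW}]\label{alg:clan}
Start with $A=[n]$. For $j=1,\dots,q$, choose $a<b$ in $A$ such that $\gamma$
has no $2$-cycle $(c,d)$ with $c,d\in A$ and $c<a<b<d$, and such that one of the
following applies.
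\begin{enumerate}
\item[(1)] The pair $(a,b)$ is a $2$-cycle of $\gamma$. Set $w(j)=a$ and
$w(j^*)=b$.
\item[(2)] The points $a$ and $b$ are fixed, they have opposite signs, and no
$x\in A$ satisfies $a<x<b$. Set $w(j)=b$ and $w(j^*)=a$.
\end{enumerate}
Then remove $a$ and $b$ from $A$. At the end, list the remaining elements of $A$
in increasing order as $w(q+1),\dots,w(p)$. Let $\mathcal{A}(\gamma)$ be the set
of all possible outputs.
\end{Algorithm}

The numbers of $2$-cycles and of minus signs in $\gamma$ add up to $q$, and each
step lowers this total by one. So the algorithm stops precisely when only fixed
points of one sign remain, which is the stopping rule of \cite{CJW}.

\begin{Example}
For $\gamma=(1,3)(2^+)(4^-)$, the first step must take the $2$-cycle and the
second takes the two fixed points. Thus $\mathcal{A}(\gamma)=\{1423\}$, and
$1423=s_3s_2$ is the product of the chain
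$(1,4)(2,3)\lessdot_2(1,4)(2^+)(3^-)\lessdot_3\gamma$.
\end{Example}

\begin{Theorem}[{\cite[Theorem 2.22]{CJW}}]\label{thm:clan}
Every $(p,q)$-clan $\gamma$ satisfies $\W(\gamma)=\mathcal{A}(\gamma)$. The
words of the chains from $\alpha$ to $\gamma$ are exactly the reduced words of
the elements of this set.
\end{Theorem}

\begin{proof}
Let $\pi$ be the involution underlying $\gamma$. Reversing a chain from $\alpha$
to $\gamma$ with product $w$ and forgetting signs gives a chain from $\pi$ to
$\beta$ with product $w^{-1}$. Conversely, given a chain of the latter kind,
carry the signs of $\gamma$ along it. We obtain a reversed chain of clans
exactly when each step of type II joins opposite signs; the last clan is then
$\alpha$, since its $p-q$ signs add up to $p-q$. The $2$-cycles created by these
steps form the set $T$ in the proof of Proposition \ref{prop:criterion}, and
$(j,j^*)\in T$ joins the points that began as $w(j)$ and $w(j^*)$.

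Hence $w\in\W(\gamma)$ if and only if (a)--(c) hold with $(\pi,\beta,w^{-1})$ in
place of $(\sigma,\pi,w)$, and $w(j)$ and $w(j^*)$ have opposite signs for all
$(j,j^*)\in T$. These conditions do not depend on the choice of a reduced word
for $w$, so the assertion about words follows from the proposition. It remains
to read off (a), (b) and (c) in turn.

Condition (a) is $w^{-1}\pi w=t_T\beta$. It says that the middle entries of $w$
are fixed points of $\pi$, and that for $j\le q$ the entries $w(j)$ and $w(j^*)$
are two fixed points if $(j,j^*)\in T$ and form a $2$-cycle otherwise. Thus $T$
records the steps of kind (2) in the algorithm.

Condition (b) is $\ell(wt_J)=\ell(w)-|J|$. The pairs of places $(j,j^*)$ are
nested, so interchanging the entries of one pair does not alter the set of
entries inside another. By Lemma \ref{lem:basic}(ii) applied to inverses, (b)
therefore says that for each $(j,j^*)\in T$ we have $w(j)>w(j^*)$, with no entry
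of intermediate value between the two places. Together with the condition on
signs, this is rule (2).

Condition (c) says that $\beta=(t_Tw^{-1})\cdot\pi\cdot w$ is reduced. A pair of
middle places is reversed twice if its entries decrease, and never otherwise.
Every other pair of places is reversed by $\beta$, hence once or three times,
and three times exactly when the first two factors applied, $w$ and $\pi$, both
reverse it. So (c) says that the middle entries increase and that
\begin{equation}\label{eq:clan}
x\text{ occurs before }y\text{ in }w
\quad\text{whenever }x<y\text{ and }\pi(x)>\pi(y).
\end{equation}
When $(x,y)$ is a $2$-cycle, this is the order prescribed in rule (1). Granting
that order, \eqref{eq:clan} is automatic if $x<\pi(x)$ and $\pi(y)<y$, because
$x$ is then among the first $q$ entries and $y$ among the last $q$. In the
remaining cases, $\pi(y)<\pi(x)\le x<y$ or $x<y\le\pi(y)<\pi(x)$. What is left
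of \eqref{eq:clan} is thus the following: if $(c,d)$ is a $2$-cycle and both $z$
and $\pi(z)$ lie strictly between $c$ and $d$ in value, then $z$ occurs between
$c$ and $d$ in $w$. In other words, $z$ is placed later than $c$ and $d$.

This is the ban on $c<a<b<d$ in the algorithm. For a step of kind (1) the
equivalence is immediate. In a step of kind (2), no element of $A$ separates $a$
from $b$, so a $2$-cycle in $A$ that encloses one of them encloses both. The
middle entries are placed last and impose no condition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brion01}
M.~Brion, On orbit closures of spherical subgroups in flag varieties,
\emph{Comment. Math. Helv.} \textbf{76} (2001), 263--299.

\bibitem{BP}
B.~Burks and B.~Pawlowski, Reduced words for clans, arXiv:1806.05247.

\bibitem{CJ13}
M.~B.~Can and M.~Joyce, Weak order on complete quadrics,
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 6269--6282.

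\bibitem{CJW}
M.~B.~Can, M.~Joyce and B.~Wyser, Chains in weak order posets associated to
involutions, \emph{J. Combin. Theory Ser. A} \textbf{137} (2016), 207--225;
arXiv:1409.4227.

\bibitem{HMP}
Z.~Hamaker, E.~Marberg and B.~Pawlowski, Involution words II: braid relations
and atomic structures, \emph{J. Algebraic Combin.} \textbf{45} (2017),
701--743; arXiv:1601.02269.

\bibitem{Hultman05}
A.~Hultman, Fixed points of involutive automorphisms of the Bruhat order,
\emph{Adv. Math.} \textbf{195} (2005), 283--296.

\bibitem{Marberg17}
E.~Marberg, On some actions of the $0$-Hecke monoids of affine symmetric groups,
arXiv:1709.07996.

\bibitem{Marberg25}
E.~Marberg, Brion atoms for classical types, arXiv:2512.19034.

\bibitem{RS90}
R.~W.~Richardson and T.~A.~Springer, The Bruhat order on symmetric varieties,
\emph{Geom. Dedicata} \textbf{35} (1990), 389--436.

\end{thebibliography}

\end{document}
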